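\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Df}[Thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\inner}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\cone}{cone}

\title{On smooth polytopes with few facets and their products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct quadratic triangulations for all Cayley sums of lattice weak Minkowski summands of a smooth polytope which is combinatorially a product of polytopes, each with at most three more facets than its dimension. This extends a theorem of Curtis, Le and Lowen on products of simplices, and it fails with four in place of three. We then prove Oda's conjecture for every smooth $d$-polytope with at most $d+4$ facets, in the strong form that any two lattice weak Minkowski summands are relatively IDP. We also show that the toric ideal of such a polytope is generated by quadrics.
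\end{abstract}

\maketitle

\section{Introduction}

This paper concerns covering properties of smooth lattice polytopes of arbitrary dimension. Throughout, a \emph{summand} of $P$ means a lattice weak Minkowski summand, that is, a lattice polytope whose normal fan coarsens that of $P$. The \emph{rank} of a polytope is its number of facets minus its dimension. A triangulation is \emph{quadratic} if it is regular, unimodular and flag. Lattice polytopes $Q,Q'$ are \emph{relatively IDP} if every lattice point of $Q+Q'$ is the sum of a lattice point of $Q$ and a lattice point of $Q'$.

Curtis, Le and Lowen \cite{CLL} proved that if a smooth polytope is combinatorially a product of simplices, then each of its summands has a quadratic triangulation and any two are relatively IDP. Simplices are the polytopes of rank one. Our first result allows factors of rank up to three, along with a family of factors of unbounded rank.

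\begin{Thm}\label{thm:quad}
Let $P$ be a smooth lattice polytope combinatorially isomorphic to a product of simple polytopes, each of which either has rank at most $3$ or is obtained from a product of simplices by truncating one face. Then every Cayley sum of summands of $P$ has a quadratic triangulation. In particular, every summand has one, and any two summands are relatively IDP.
\end{Thm}

\noindent
The proof in \cite{CLL} identifies the summands with Nakajima polytopes. That route is not available here, since already a pentagon is not Nakajima. We instead push facets inward by one lattice step at a time, which we call \emph{peeling}. In rank four this process can get stuck. We determine the summands at which it does so, and deduce our second result.

\begin{Thm}\label{thm:four}
Let $P$ be a smooth lattice polytope of dimension $d$ with at most $d+4$ facets.
\begin{enumerate}[(a)]
\item Every Cayley sum of summands of $P$ is a union of unimodular simplices. In particular, any two summands of $P$ are relatively IDP.
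\item The toric ideal of $P$ is generated by quadrics.
\end{enumerate}
\end{Thm}

\noindent
Theorem \ref{thm:four} settles the rank four case of both of the following conjectures. The second is often attributed to B\o gvad.

\begin{Conj}\label{conj}
Let $P$ be a smooth lattice polytope.
\begin{enumerate}[(a)]
\item \textup{(Oda \cite{Oda})} For every summand $Q$, the pair $P,Q$ is relatively IDP. In particular, $P$ has the integer decomposition property (IDP).
\item \textup{(See \cite[Conjecture 2.9]{Stu97})} If $P$ is IDP, then its toric ideal is generated by quadrics.
\end{enumerate}
\end{Conj}

\noindent
Part (a) was known for polygons \cite{Fak}, for combinatorial products of simplices \cite{Ikeda,CLL}, and, by a theorem of Robins \cite{Robins}, in rank at most three. Very recently, smooth $3$-polytopes were shown to be IDP; see \cite{CL} and the manuscript cited there. Corey and Payne \cite{CP} have found quadratic triangulations of all smooth reflexive polytopes of dimension at most nine. Robins proved that any two summands are relatively IDP in rank at most three, and asked how far this bound can be raised. Theorem \ref{thm:quad} strengthens that result to the existence of quadratic triangulations, and Theorem \ref{thm:four} raises the bound to four.

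Statements about all summands cannot go much further.

\begin{Prop}\label{prop:sharp}
There are smooth polytopes
\begin{enumerate}[(a)]
\item of rank $4$, with a Cayley sum of summands that has no quadratic triangulation;
\item of rank $5$, with a summand that has no quadratic triangulation;
\item of rank $6$, with two summands that are not relatively IDP.
\end{enumerate}
\end{Prop}

\noindent
Thus the number $3$ in Theorem \ref{thm:quad} is optimal, and the number $4$ in Theorem \ref{thm:four}(a) is within one of optimal. We do not decide whether Theorem \ref{thm:four}(a) holds in rank five, nor whether every single summand has a quadratic triangulation in rank four. Conjecture \ref{conj} remains open in general.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} collects the facts we need about summands and defines peeling. In Section \ref{sec:quad} we build triangulations by peeling and prove Theorem \ref{thm:quad}. In Section \ref{sec:four} we study rank four and prove Theorem \ref{thm:four} and Proposition \ref{prop:sharp}. Section \ref{sec:lit} restates the results for toric varieties and compares our methods with earlier ones.

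\section{Preliminaries}\label{sec:prelim}

\subsection{Summands and faces}
The background in this subsection can be found in \cite[Chapters 2, 4 and 6]{CLS}. Fix a smooth $d$-dimensional lattice polytope $P\subset\R^d$. Let $V$ be its set of facets and let $u_\rho$ be the primitive outer normal of $\rho\in V$. Faces are always nonempty.

Each face $F$ is smooth in its own affine lattice. Its facets are the sets $F\cap\rho$, where $\rho$ meets $F$ without containing it, and we label them by these $\rho$. The functional $u_\rho$ restricts to the primitive normal of $F\cap\rho$. In particular the rank of $F$ is at most that of $P$, and everything we say about $P$ applies to $F$.

Write $h_Q$ for the support function of a polytope $Q$. The \emph{slack} at $\rho$ of a point $x\in Q$ is $h_Q(u_\rho)-\inner{u_\rho,x}$. A vector $a\in\R^V$ is \emph{nef} if the function which is linear on each normal cone of $P$ and sends $u_\rho$ to $a_\rho$ is convex. That function is then the support function of
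\[
Q_a=\{x:\inner{u_\rho,x}\le a_\rho\text{ for all }\rho\in V\}.
\]
The summands of $P$ are the $Q_a$ with $a$ nef and integral, and $Q_a+Q_b=Q_{a+b}$ for nef $a,b$.

\begin{Fact}\label{fact:faces}
Let $G\subseteq F$ be faces of $P$ and let $Q$ be a summand of $F$. Let $Q^G$ be the set of points of $Q$ with slack zero at every $\sigma\supseteq G$. Then $Q^G$ is a summand of $G$, its support function agrees with $h_Q$ at $u_\sigma$ for every $\sigma$ meeting $G$, and
\[
Q^G=\{x:\inner{u_\sigma,x}\le h_Q(u_\sigma)\text{ for all $\sigma$ meeting $G$, with equality if }\sigma\supseteq G\}.
\]
The same description holds for nonnegative Minkowski combinations of summands, and $Q\mapsto Q^G$ commutes with such combinations.
\end{Fact}

\subsection{Cayley sums and toric ideals}
The \emph{Cayley sum} $\Cay(Q_1,\dots,Q_m)$ of lattice polytopes in $\R^d$ is the convex hull of the sets $Q_j\times\{e_j\}$ in $\R^d\times\R^m$. The cone over it consists of the pairs $(x,\lambda)$ with $\lambda\ge0$ and $x\in\sum\lambda_jQ_j$. It is IDP if every lattice point of this cone is a sum of lattice points of the Cayley sum. Taking $\lambda=(1,1)$ shows that $Q_1,Q_2$ are relatively IDP whenever $\Cay(Q_1,Q_2)$ is IDP. A union of unimodular simplices is IDP.

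The \emph{toric ideal} of a lattice polytope lives in a polynomial ring with one variable for each lattice point. We identify monomials with multisets of lattice points. The ideal is spanned by the differences of multisets with the same size and the same sum.

\begin{Fact}[{\cite[Proposition 1.11, Theorem 8.3, Corollary 8.9]{Stu96}}]\label{fact:GB}
If a lattice polytope is IDP and some initial ideal of its toric ideal is generated by squarefree quadratic monomials, then it has a quadratic triangulation.
\end{Fact}

\subsection{Classes and primitive relations}
Let $\Cl$ be the quotient of $\Z^V$ by the vectors $(\inner{u_\rho,x})_\rho$ with $x\in\Z^d$. It is a lattice whose rank is the rank of $P$. We denote the class of the $\rho$-th basis vector simply by $\rho$. The \emph{class} of $Q_a$ is that of $a$, and it is zero exactly when $Q_a$ is a point. Slack vectors identify $Q_a$ with the set of nonnegative vectors in its class. The nef classes form a full-dimensional cone $\Nef\subset\Cl_\R$.

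A linear relation $\sum\gamma_\rho u_\rho=0$ is the same thing as a linear functional $\gamma$ on $\Cl_\R$, with $\gamma(\rho)=\gamma_\rho$. Since $P$ is bounded, some functional is positive on every facet.

A \emph{primitive collection} is a minimal set $I$ of facets with empty intersection. Expressing $\sum_{\rho\in I}u_\rho$ in the smallest normal cone that contains it gives the \emph{primitive relation} $\gamma_I$.

\begin{Fact}[{\cite[Theorem 2.15, Proposition 3.1]{Bat}}]\label{fact:bat}
The relation $\gamma_I$ is integral, equals $1$ on $I$, and is at most $0$ on every other facet. A class is nef if and only if all the $\gamma_I$ are nonnegative on it. All of them are positive on the class of $P$.
\end{Fact}

\noindent
A primitive relation is \emph{extremal} if it defines a facet of $\Nef$. For a vertex $v$ of $P$, let $B_v$ be the set of facets not containing $v$. By smoothness, $B_v$ is a basis of $\Cl$. The next lemma is standard; part (b) is a form of Reid's description of extremal rays \cite{Reid}.

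\begin{Lm}\label{lm:bases}
\begin{enumerate}[(a)]
\item We have $\Nef=\bigcap_v\cone(B_v)$. If a nef class is a combination with positive coefficients of linearly independent facets, then these facets lie in a single $B_v$.
\item If $\gamma$ is extremal, there is a set $B'$ of facets in $\gamma^\perp$ such that $B'\cup\{\rho\}$ is one of the $B_v$ whenever $\gamma(\rho)=1$. In particular $\Nef\cap\gamma^\perp\subseteq\cone(B')$.
\end{enumerate}
\end{Lm}

\begin{proof}
A vector $a$ is nef if and only if, for each $v$, the solution of the equations $\inner{u_\rho,x}=a_\rho$ for $\rho\ni v$ lies in $Q_a$. These solutions are then the vertices of $Q_a$. A point of $Q_a$ whose slack vector has linearly independent support is a vertex. This proves (a).

By (a), $\Nef\cap\gamma^\perp$ lies in a facet $\cone(B')$ of some $\cone(B_v)$. Take $\beta$ in the relative interior of $\Nef\cap\gamma^\perp$. It is a positive combination of all of $B'$. If $\gamma(\rho)=1$, then $\beta+\epsilon\rho$ is nef for small $\epsilon>0$, and (a) applies.
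\end{proof}

\subsection{Peeling}
\begin{Df}
A nonempty set $S\subseteq V$ can be \emph{peeled} from the summand $Q=Q_a$ if $a-\mathbf 1_S$ is nef. We then write $Q-S$ for the summand $Q_{a-\mathbf 1_S}$. A summand is \emph{stuck} if it is not a point and no single facet can be peeled from it.
\end{Df}

\noindent
The polytope $Q-S$ consists of the points of $Q$ with slack at least $1$ at each facet in $S$, so it has fewer lattice points than $Q$. Let $\alpha$ be the class of $Q$. By Fact \ref{fact:bat},
\begin{equation}\label{eq:stuck}
\rho\text{ cannot be peeled from }Q\iff\gamma(\alpha)=0\text{ and }\gamma(\rho)=1\text{ for some extremal }\gamma.
\end{equation}

\section{Quadratic triangulations}\label{sec:quad}

\subsection{Triangulating by peeling}
Theorem \ref{thm:quad} will follow from a general criterion.

\begin{Thm}\label{thm:criterion}
If no face of the smooth polytope $P$ (including $P$ itself) has a stuck summand, then every Cayley sum of summands of $P$ has a quadratic triangulation.
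\end{Thm}

\begin{proof}
Let $C=\Cay(Q_1,\dots,Q_m)$. We build a forest whose nodes are labelled by pairs $(F,Q)$, where $F$ is a face of $P$ and $Q$ is a summand of $F$. The roots are the $(P,Q_j)$. A node is a leaf if $Q$ is a point. Otherwise we choose a facet $\rho$ of $F$ that can be peeled from $Q$, and give the node the two children
\[
(F,\,Q-\rho)\qquad\text{and}\qquad(F\cap\rho,\,Q^{F\cap\rho}).
\]
The children partition the lattice points of $Q$ into two nonempty sets. So the forest is finite, and its leaves correspond to the lattice points of $C$.

List the internal nodes as $\nu_1,\dots,\nu_T$, with parents before children, and let $\rho_t$ be the facet chosen at $\nu_t$. Each lattice point of $C$ starts at its root and travels to its leaf as follows. In step $t$, the points at $\nu_t$ move to the child containing them, and all other points stay where they are. Those going to the first child \emph{advance}, and those going to the second \emph{stop}. The slack of a point is always measured in the polytope of its current node.

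Two lattice points \emph{conflict} if, for some $t$, one of them stops in step $t$ and the other has positive slack at $\rho_t$ just after that step. No point conflicts with itself. A multiset of lattice points is \emph{sorted} if no two of its members conflict. We claim that each lattice point $(x,\lambda)$ of the cone over $C$ is the sum of exactly one sorted multiset.

\emph{Uniqueness.} Consider any multiset with sum $(x,\lambda)$. Just before step $t$, let $n_t$ be the number of its members at $\nu_t$ and let $s_t$ be the total slack of all its members at $\rho_t$. Let $m_t$ be the number that advance in step $t$. If $R_1,R_2,\dots$ are the polytopes of the members just before the step, then
\begin{equation}\label{eq:slack}
s_t=\sum_i h_{R_i}(u_{\rho_t})-\inner{u_{\rho_t},x}.
\end{equation}
So $n_t$ and $s_t$ depend only on $(x,\lambda)$ and $m_1,\dots,m_{t-1}$. After the step, the total slack at $\rho_t$ is $s_t-m_t$. Hence $m_t\le\min(n_t,s_t)$, and the multiset is sorted if and only if equality holds for every $t$. A multiset is determined by $\lambda$ and $(m_1,\dots,m_T)$. Therefore a sorted multiset, if one exists, is the unique multiset with sum $(x,\lambda)$ for which $(m_1,\dots,m_T)$ is lexicographically largest.

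\emph{Existence.} Place $\lambda_j$ tokens on the $j$-th root. In step $t$, define $s_t$ by \eqref{eq:slack}, let $\min(n_t,s_t)$ of the $n_t$ tokens at $\nu_t$ advance, and let the others stop. Write $(F_i,R_i)$ for the current node of token $i$. We show that at all times
\begin{equation}\label{eq:inv}
x\in\sum_iR_i^G\quad\text{for some face $G$ contained in every $F_i$.}
\end{equation}
This ensures in particular that $s_t\ge0$. Initially we may take $G=P$. Suppose that $n_t>0$, and put $\nu_t=(F,Q)$ and $\rho=\rho_t$. There are three cases, in each of which we use Fact \ref{fact:faces}.
\begin{itemize}
\item If $G\subseteq\rho$, then $s_t=0$ and all $n_t$ tokens stop. This changes no $R_i^G$, and $G\subseteq F\cap\rho$.
\item If $G\cap\rho=\varnothing$, then $Q^G=(Q-\rho)^G\subseteq Q-\rho$. So \eqref{eq:inv} gives $s_t\ge n_t$, and all $n_t$ tokens advance. Again no $R_i^G$ changes.
\item Otherwise $G\cap\rho$ is a facet of $G$. Advancing $\min(n_t,s_t)$ tokens changes only one of the inequalities describing $\sum R_i^G$, namely the one for $\rho$, which is tightened by at most $s_t$. So $x$ remains in the sum. If some token must stop, then $x$ now has slack zero at $\rho$. We replace $G$ by $G\cap\rho$, after which the stopping tokens can move without affecting \eqref{eq:inv}.
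\end{itemize}
At the end all tokens are on leaves. By \eqref{eq:inv} they form a multiset with sum $(x,\lambda)$, and it is sorted by construction. This proves the claim, and shows that $C$ is IDP.

The vector $(m_1,\dots,m_T)$ is additive in the multiset. We therefore obtain a term order by comparing degrees first, then declaring the monomial with the lexicographically larger vector to be the smaller, and breaking ties by any term order. Its standard monomials are the sorted multisets. So the initial ideal is generated by the conflicting pairs, and Fact \ref{fact:GB} applies.
\end{proof}

\subsection{A combinatorial test}
The next lemma rules out stuck summands using only the combinatorial type of $P$. Its proof is the usual argument that an M-matrix is nonsingular.

\begin{Lm}\label{lm:test}
Let $\alpha$ be a nef class and let $I_1,\dots,I_k$ be primitive collections with $\gamma_{I_j}(\alpha)=0$. Suppose there are facets $\rho_1,\dots,\rho_k$ such that $\rho_i\in I_j$ if and only if $i=j$, and such that every primitive collection contains some $\rho_i$. Then $\alpha=0$.
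\end{Lm}

\begin{proof}
The remaining facets include no primitive collection, so they share a vertex $v$, and $B_v\subseteq\{\rho_1,\dots,\rho_k\}$. Hence the class of $P$ is $\sum y_i\rho_i$ and $\alpha=\sum z_i\rho_i$, with $y,z\ge0$. Put $b_{ji}=-\gamma_{I_j}(\rho_i)\ge0$ for $i\ne j$. Then
\[
y_j>\sum_{i\ne j}b_{ji}y_i\qquad\text{and}\qquad z_j=\sum_{i\ne j}b_{ji}z_i.
\]
In particular $y_j>0$. Choose $j$ maximizing $t=z_j/y_j$. If $t>0$, then $z_j\le t\sum_{i\neq j} b_{ji}y_i<ty_j$, a contradiction. So $z=0$.
\end{proof}

\begin{Df}
A \emph{block} on a nonempty finite set $W$ is a family of subsets of one of two kinds.
\begin{enumerate}
\item[(S)] The single set $W$.
\item[(T)] The sets $T=T_1\cup\dots\cup T_k$, $\;T_i\cup U_i$ and $E\cup U_i$ for $1\le i\le k$. Here $k\ge2$ and $W=E\sqcup T_1\sqcup U_1\sqcup\dots\sqcup T_k\sqcup U_k$ is a partition into nonempty parts.
\end{enumerate}
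We say $P$ is of \emph{block type} if its primitive collections form blocks on the parts of a partition of $V$.
\end{Df}

\begin{Prop}\label{prop:block}
If $P$ is smooth and of block type, then no face of $P$ has a stuck summand.
\end{Prop}

\begin{proof}
We first check that each facet $\rho$, and hence each face, is of block type. To find its primitive collections, we delete $\rho$ from those of $P$, keep the minimal sets, and discard the singletons, which record the facets disjoint from $\rho$. The kind of a block is unchanged unless a part of a block (T) becomes empty. In that case, up to renumbering, the minimal sets are as follows.
\begin{itemize}
\item If $E$ becomes empty: the disjoint sets $T,U_1,\dots,U_k$.
\item If $U_1$ becomes empty: the disjoint sets $T_1$, $E$, and $T_i\cup U_i$ for $i\ge2$.
\item If $T_1$ becomes empty: the set $U_1$, together with a block (T) on the remaining parts if $k\ge3$, or with the sets $T_2$ and $E\cup U_2$ if $k=2$.
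\end{itemize}
So it suffices to treat $P$ itself.

Let $\alpha$ be the class of a stuck summand, and call a primitive collection $I$ \emph{tight} if $\gamma_I(\alpha)=0$. By \eqref{eq:stuck}, the tight collections cover $V$. We select tight collections and facets from each block. From a block (S), select its set and any element of it. In a block (T), some $E\cup U_j$ is tight, and there are two cases.
\begin{itemize}
\item If every $T_i\cup U_i$ is tight, select these sets and $E\cup U_j$. Select one element of each $T_i$ and one of $E$.
\item Otherwise $T$ is tight. Select $T$, the set $E\cup U_j$, and one tight set containing $U_i$ for each $i\ne j$. Select one element of $T_j$ and one of each $U_i$.
\end{itemize}
These choices satisfy the hypotheses of Lemma \ref{lm:test}. So $\alpha=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quad}]
By Theorem \ref{thm:criterion} and Proposition \ref{prop:block}, it suffices to show that $P$ is of block type. The primitive collections of a product are those of its factors, so we consider one factor at a time.

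A factor of rank at most $3$ is combinatorially a face of $P$, so it has the combinatorial type of a smooth polytope. By \cite{Kle} and \cite[Theorems 5.7 and 6.6]{Bat}, its primitive collections are either pairwise disjoint or are the five sets $X_i\cup X_{i+1}$, $i\in\Z/5$, for a partition of its facets into nonempty sets $X_i$. In the first case they form blocks (S). In the second they form a block (T) with $k=2$, the cyclic order of the parts being $T_1,T_2,U_2,E,U_1$.

Now consider a product of simplices, truncated along the intersection of a set $T$ of facets. We may assume $|T|\ge2$. Let $I_1,\dots,I_k$ be the primitive collections of the product that meet $T$. Put $T_i=I_i\cap T$ and $U_i=I_i\setminus T$, and let $E$ consist of the new facet. Truncation replaces $I_1,\dots,I_k$ by the block (T) if $k\ge2$, and by the disjoint sets $T$ and $E\cup U_1$ if $k=1$.
\end{proof}

\section{Rank four}\label{sec:four}

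\subsection{Stuck summands}
The segment $[0,e_1]$ is a stuck summand of the hexagon $[0,e_1]+[0,e_2]+[0,e_1+e_2]$, but a pair of facets can be peeled from it. Our aim in this subsection is to show that this is always so in rank four.

\begin{Prop}\label{prop:four}
Let $P$ be smooth of rank at most $4$ and let $Q$ be a stuck summand. Then the class of $Q$ is $m(p+q)$ for two facets $p,q$ and an integer $m\ge1$. The set $\{p,q\}$ can be peeled from both $Q$ and $P$.
\end{Prop}

Let $\alpha$ be the primitive element of $\Cl$ of which the class of $Q$ is a positive multiple. Let $\Gamma$ be the set of extremal relations vanishing on $\alpha$. We will use the following consequence of \eqref{eq:stuck} and Fact \ref{fact:bat} repeatedly:
\begin{equation}\label{eq:cover}
\text{on each facet, all members of $\Gamma$ are at most $1$, and some member equals $1$.}
\end{equation}

A \emph{support} is a linearly independent set of facets of which $\alpha$ is a combination with positive coefficients. By Lemma \ref{lm:bases}(a), every support is part of a basis of $\Cl$, so these coefficients are coprime integers. Write $\bar\beta$ for the image of $\beta$ in $\Cl_\R/\R\alpha$. Since some functional is positive on all facets, a set of facets is a support if and only if its images have a linear dependence which is unique up to scaling and has all coefficients positive. By \eqref{eq:cover}, no support has just one element.

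The main work is the next lemma.

\begin{Lm}\label{lm:pair}
Some support has two elements.
\end{Lm}

We assume the contrary until the end of its proof, and begin by setting up notation. By Lemma \ref{lm:bases}(b), each hyperplane $\gamma^\perp$ with $\gamma\in\Gamma$ contains a support. This support must have three elements, so the rank is $4$ and the support is a basis of $\gamma^\perp\cap\Cl$. We call it a \emph{triangle} in $\gamma^\perp$.

If $|\Gamma|\le2$, then \eqref{eq:cover} makes a single member of $\Gamma$ equal to $1$ on a whole triangle, although it vanishes on $\alpha$. So $|\Gamma|\ge3$. The members of $\Gamma$ span the extreme rays of a pointed three-dimensional cone, and we regard them as the vertices of a polygon. The two neighbors of $\gamma$ serve as coordinates on the plane $\gamma^\perp/\R\alpha$. On this plane, every member of $\Gamma$ other than $\gamma$ and its neighbors is a combination of the two coordinates with positive coefficients. So by \eqref{eq:cover}, every facet in $\gamma^\perp$ has both coordinates at most $1$, and at least one equal to $1$.

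\begin{Lm}\label{lm:triangle}
Every triangle in $\gamma^\perp$ consists of facets $p,q,r$ with
\[
\bar p=(1,-b),\qquad\bar q=(-c,1),\qquad\bar r\in\{(1,1),(1,0),(0,1)\},
\]
where $b,c$ are positive integers with $bc\ge2$.
\end{Lm}

\begin{proof}
Each coordinate vanishes on $\alpha$ but not on the whole triangle, so it is negative on some member. This gives $p$ and $q$. By symmetry we may assume that the third member has $\bar r=(1,\epsilon)$ with $\epsilon\le1$. If $\alpha=y_pp+y_qq+y_rr$, then
\[
cy_q=y_p+y_r\qquad\text{and}\qquad y_q=by_p-\epsilon y_r.
\]
If $\epsilon<0$, then $y_q\ge y_p+y_r=cy_q$, which forces $b=c=-\epsilon=1$. The three images would then be collinear, so in fact $\epsilon\in\{0,1\}$. If $b=c=1$, the equations give $\epsilon=-1$. Hence $bc\ge2$.
\end{proof}

For each $\gamma\in\Gamma$, fix such facets $p$ and $q$. We call $b$ and $c$ the \emph{weights} of $\gamma$ toward the neighbors giving the second and the first coordinate, respectively.

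A facet is \emph{central} if every member of $\Gamma$ is nonnegative on it. The facet $r$ above is central. Conversely, a central facet in $\gamma^\perp$ has one of the three listed images, and it forms a triangle with $p$ and $q$ because $bc\ge2$. Every member of $\Gamma$ other than $\gamma$ and its neighbors equals $1$ on it.

A side $\gamma\gamma'$ of the polygon is \emph{marked} if $\gamma$ and $\gamma'$ vanish on a common central facet $r$. Taking $\gamma'$ as the second coordinate, we then have $\bar r=(1,0)$, and so
\begin{equation}\label{eq:marked}
\alpha=p+bq+(bc-1)r,\qquad\text{where $b$ is the weight of $\gamma$ toward $\gamma'$.}
\end{equation}

Smoothness enters mainly through the following exchange property.

\begin{Lm}\label{lm:pivot}
Let $\alpha=\sum_{i=1}^3y_ia_i$ for a triangle $a_1,a_2,a_3$ in $\gamma^\perp$. Let $x,w$ be facets with $\gamma(x)=1$ and $\gamma(w)=-n<0$, and write $v=nx+w=\sum c_ia_i$. Let $J$ be the set of indices maximizing $c_i/y_i$. Then $J\neq\{1,2,3\}$, the vector $-\bar v$ is a positive combination of the $\bar a_i$ with $i\notin J$, and the $c_i$ with $i\in J$ are positive with greatest common divisor $1$.
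\end{Lm}

\noindent
The $\bar a_i$ are the rays of a complete fan in the plane, so $J$ can be read off from the position of $-\bar v$.

\begin{proof}
The maximum $M$ is positive, because some functional is positive on all facets. We have
\[
M\alpha=nx+w+\sum_{i\notin J}(My_i-c_i)a_i.
\]
The facets on the right are linearly independent. Indeed, applying $\gamma$ shows that a dependence involves $x$ and $w$ only through $v$, and $v$ is not in the span of the $a_i$ with $i\notin J$. So these facets form a support. It has at least three elements, so $J$ is a proper subset. It is part of a basis of $\Cl$, hence so is $\{v\}\cup\{a_i:i\notin J\}$. This gives the statement about the greatest common divisor.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:pair}]
We reach a contradiction in four steps.

\emph{Step 1: no $\gamma$ lies on two marked sides.} Suppose $\gamma^\perp$ contains central facets with $\bar r=(1,0)$ and $\bar r'=(0,1)$. By \eqref{eq:marked},
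\[
\alpha=p+bq+(bc-1)r=cp+q+(bc-1)r'.
\]
Since $r'$ has integer coordinates in the basis $p,q,r$, the number $bc-1$ divides both $b-1$ and $c-1$. So $b=1$ or $c=1$. By symmetry, assume $c=1$. Then $r'=q+r$, and hence $br'+p=\alpha+r$.

Let $\gamma'$ be the second coordinate. Then $\gamma'(r')=1$ and $\gamma'(p)=-b$, and $r$ belongs to a triangle in $\gamma'^\perp$. Apply Lemma \ref{lm:pivot} to this triangle, with $v=br'+p=\alpha+r$. The set $J$ consists of $r$ alone, and the coefficient of $r$ in $v$ is at least $2$. This is a contradiction.

\emph{Step 2: both weights along a marked side are at least $2$.} Suppose that $b=1$ in \eqref{eq:marked}, and let $\delta$ be the first coordinate. Its values on $p,q,r$ are $1,-c,1$. By Step 1 the side $\gamma\delta$ is unmarked. So $\gamma$ takes values $1,-n,1$ on a triangle $x,w,x'$ in $\delta^\perp$, for some $n\ge1$. As $\gamma(\alpha)=0$, the class $\alpha$ is a positive combination of $v=nx+w$ and $v'=nx'+w$.

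Apply Lemma \ref{lm:pivot} to $p,q,r$ and $v$, indexing coefficients by facets. Since $\delta(v)=0$, the complement of $J$ is $\{p,q\}$ or $\{q,r\}$. So $J$ has a single element, whose coefficient in $v$ is $1$. As $y_q=1$, we get $c_q=c_q/y_q<1$, and hence $c_q\le0$. The same holds for $v'$. But the coefficient of $q$ in $\alpha$ is $1$, a contradiction.

\emph{Step 3: $|\Gamma|=3$.} Suppose that $|\Gamma|\ge4$. Choose a central facet in each $\gamma^\perp$. If no side is marked, then the matrix of values of $\Gamma$ on these facets has zeros on the diagonal and ones elsewhere. It is nonsingular, whereas $\Gamma$ spans a space of dimension three. So some side $\gamma\gamma'$ is marked, say by $r$. By \eqref{eq:marked},
\[
\alpha=p+bq+Dr=p'+b'q'+D'r,\qquad D=bc-1,\quad D'=b'c'-1,
\]
where primes refer to $\gamma'^\perp$. By Step 2 and symmetry, we may assume $2\le b\le b'$.

Let $\delta$ and $\delta'$ be the other neighbors of $\gamma$ and $\gamma'$, respectively. Then $\delta$ is not a neighbor of $\gamma'$, so on $\gamma'^\perp$ we have $\delta=\kappa\delta'+\mu\gamma$ with $\kappa,\mu>0$. Evaluating on $r$ gives $\kappa=1$, and evaluating on $q'$ then shows that $\mu$ is an integer. Thus $\delta(p')=1-\mu b'$ with $\mu\ge1$.

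Let $x$ be a central facet in $\delta^\perp$. Then $\gamma(x)=1$ by Step 1, and $\gamma'(x)=1$. Apply Lemma \ref{lm:pivot} to $p,q,r$ and $v=b'x+p'$. In the coordinates $(\delta,\gamma')$,
\[
-\bar v=(\mu b'-1,\,-b')=\frac{b'}{b}\,\bar p+\Bigl(\mu b'-1-\frac{b'}{b}\Bigr)\bar r.
\]
The last coefficient is nonnegative, and it can vanish only if $b=b'=2$. So either $J=\{q\}$, or $J=\{q,r\}$ and $b=b'=2$.

On the other hand, $v=\alpha-D'r+b'(x-q')$, and $x-q'$ lies in $\gamma^\perp\cap\Cl$. Therefore
\[
c_q\equiv b\quad\text{and}\quad c_r\equiv D-D'\pmod{b'}.
\]
If $J=\{q\}$, then $b\equiv1\pmod{b'}$, contrary to $2\le b\le b'$. In the other case $D$ and $D'$ are odd, so $c_q$ and $c_r$ are both even, contrary to Lemma \ref{lm:pivot}.

\emph{Step 4: the case $\Gamma=\{\gamma_1,\gamma_2,\gamma_3\}$.} The three relations map $\Cl$ to $\Z^3$, with kernel $\Z\alpha$. Read indices modulo $3$, and let $b_i$ be the weight of $\gamma_i$ toward $\gamma_{i+2}$. There is a facet $w_i\in\gamma_i^\perp$ with image $\bar w_i=e_{i+1}-b_ie_{i+2}$.

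Suppose that $N=b_1b_2b_3\ge2$. Then the $\bar w_i$ are linearly independent, and
\[
\bar w_i+b_i\bar w_{i+1}+b_ib_{i+1}\bar w_{i+2}=(1-N)e_{i+1}.
\]
It follows that $\{w_1,w_2,w_3,r\}$ is a support, and hence a basis of $\Cl$, for every central facet $r$. So every central facet generates $\Cl/\inner{w_1,w_2,w_3}\cong\Z$. They all give the same generator, since $\alpha$ is a positive multiple of each. Consequently all central facets have the same image in
\[
A=\Z^3/\inner{\bar w_1,\bar w_2,\bar w_3}.
\]
The group $A$ is cyclic of order $N-1$. Each $e_i$ generates it, and $e_{i+1}=b_ie_{i+2}$ in $A$.

Suppose no side is marked. Each $\gamma_i$ has a weight of at least $2$ toward some neighbor. So after reversing the cyclic order if necessary, two of the $b_i$ are at least $2$. There are central facets with images $e_2+e_3$, $e_1+e_3$ and $e_1+e_2$, so $e_1=e_2=e_3$ in $A$. Then $N-1$ divides every $b_i-1$. This is impossible, since $0<b_i-1<N-1$ for two values of $i$.

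Otherwise, by Step 1, exactly one side is marked, say $\gamma_2\gamma_3$. After exchanging $\gamma_2$ and $\gamma_3$ if necessary, $b_1\ge2$. By Step 2, $b_3\ge2$. There are central facets with images $e_1$ and $e_2+e_3$. In $A$ we have $e_3=b_2e_1$ and $e_2=b_1b_2e_1$, so $N-1$ divides $b_1b_2+b_2-1$. This is impossible, since
\[
0<b_1b_2+b_2-1<2b_1b_2-1\le N-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:four}]
By Lemma \ref{lm:pair}, $\alpha=y_pp+y_qq$ for a support $\{p,q\}$. Evaluating a member of $\Gamma$ which equals $1$ on $p$ shows that $y_q$ divides $y_p$. By symmetry and coprimality, $\alpha=p+q$. The class of $Q$ is $m\alpha$, and $(m-1)\alpha$ is nef, so $\{p,q\}$ can be peeled from $Q$.

By Fact \ref{fact:bat}, it can also be peeled from $P$ unless $\gamma(p)=\gamma(q)=1$ for some extremal $\gamma$. In that case, take $B'$ as in Lemma \ref{lm:bases}(b). The nef class $p+q$ lies in both $\cone(B'\cup\{p\})$ and $\cone(B'\cup\{q\})$. Since $\gamma(p+q)=2$, both $q-p$ and $p-q$ lie in $\cone(B')$. So $p=q$ in $\Cl$, contrary to their linear independence.
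\end{proof}

\subsection{Covers and quadrics}
Every face $F$ of a smooth polytope of rank at most $4$ again has rank at most $4$. So by Proposition \ref{prop:four}, for each summand $Q$ of $F$ other than a point,
\begin{equation}\label{eq:peel}
\begin{gathered}
\text{some set $S$ of facets of $F$ can be peeled from $Q$, where}\\
\text{either $|S|=1$, or $|S|=2$ and $S$ can also be peeled from $F$.}
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:four}(a)]
Let $Q_1,\dots,Q_m$ be summands of a face $F$ of $P$, and let $(x,\lambda)$ be a real point of the cone over their Cayley sum. We show that it is a nonnegative combination of lattice points of the Cayley sum which form part of a basis of $\Z^d\times\Z^m$. Such points span a unimodular simplex, so this suffices. We use induction on $\dim F$, and then on the total number of lattice points of the $Q_j$.

If all the $Q_j$ are points, the claim is clear. Otherwise we may peel a set $S$ from $Q_1$, say. Let $t$ be the smallest slack of $x\in\sum\lambda_jQ_j$ at a facet in $S$, attained at $\rho$. If $t\ge\lambda_1$, then $x\in\lambda_1(Q_1-S)+\sum_{j\ge2}\lambda_jQ_j$, and we are done by induction.

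If $t<\lambda_1$, put $Q_0=Q_1-S$. Then
\[
x\in tQ_0+(\lambda_1-t)Q_1+\sum_{j\ge2}\lambda_jQ_j,
\]
with slack zero at $\rho$. Apply the induction hypothesis to $F\cap\rho$ and its $m+1$ summands $Q_j^{F\cap\rho}$. The resulting points are part of a basis of the lattice
\[
L=\Bigl\{(y,\mu)\in\Z^d\times\Z^{m+1}:\inner{u_\rho,y}=\sum_{j=0}^m\mu_jh_{Q_j}(u_\rho)\Bigr\}.
\]
Since $h_{Q_0}(u_\rho)=h_{Q_1}(u_\rho)-1$, the map $(y,\mu)\mapsto(y,\mu_0+\mu_1,\mu_2,\dots,\mu_m)$ is an isomorphism from $L$ onto $\Z^d\times\Z^m$. It carries these points to lattice points of $\Cay(Q_1,\dots,Q_m)$ with the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}(b)]
Let $Q$ be a summand of a face $F$ of $P$. Consider the tuples $(y_0,y_1,\dots,y_k)\in Q\times F^k$ of lattice points with a given sum $x$. A \emph{move} passes from one such tuple to another by changing at most two entries. We show that any two tuples are connected by moves. The case $Q=F=P$ is the theorem. We use induction on $k$, then on $\dim F$, and then on the number of lattice points of $Q$.

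The case $k=0$ is trivial. If $Q$ is a point, we drop $y_0$ and decrease $k$. Otherwise take $S$ as in \eqref{eq:peel}. If $x\in Q+kF$ has slack zero at some $\rho\in S$, then so does every entry of every tuple, and we pass to $F\cap\rho$. So assume that $x$ has positive slack on all of $S$. By induction, the tuples with $y_0\in Q-S$ are connected to one another. It remains to reach one of them from an arbitrary tuple.

Suppose that $y_0+y_j\in Q+F$ has positive slack on all of $S$ for some $j\ge1$. Then it is a lattice point of $(Q-S)+F$, and by part (a) a single move suffices. Otherwise $|S|=2$, and there are distinct $i,j\ge1$ such that $y_i+y_j\in F+F$ has positive slack on all of $S$. Then $y_i+y_j\in(F-S)+F$. By part (a), one move puts $y_i$ in $F-S$, and we are in the previous case.
\end{proof}

\subsection{Sharpness}
The examples are familiar ones. The polytope $C$ below is the Birkhoff polytope of $3\times3$ doubly stochastic matrices, and the pair in (c) appears in \cite{Robins}.

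\begin{proof}[Proof of Proposition \ref{prop:sharp}]
The segments $L_1=[0,e_1]$, $L_2=[0,e_2]$ and $L_3=[0,e_1+e_2]$ add up to a smooth hexagon $H$, which has rank $4$. The polytope $C=\Cay(L_1,L_2,L_3)$ has dimension $4$ and six lattice points. Their only affine dependence equates the sum of three of them with the sum of the other three. So $C$ has exactly two lattice triangulations, and each has a minimal non-face of size three. This proves (a).

The polytope $C+(H\times\{0\})=\Cay(H+L_1,H+L_2,H+L_3)$ is smooth, and is combinatorially the product of a hexagon and a triangle. It has rank $5$, and $C$ is a summand of it. This proves (b).

Finally, the two diagonals of the unit square are summands of the smooth octagon obtained by adding both of them to the square. Their sum contains $(1,1)$, which is not a sum of endpoints. This proves (c).
\end{proof}

\section{Relationship to the literature}\label{sec:lit}

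Let $X$ be the smooth projective toric variety of $P$. The rank of $P$ is the Picard number of $X$, and summands up to translation correspond to nef line bundles. Peeling $\rho$ means subtracting the invariant prime divisor $D_\rho$ without leaving the nef cone.

In this language, Theorem \ref{thm:quad} concerns the rings
\[
\bigoplus_{k_1,\dots,k_m\ge0}H^0\bigl(X,\mathcal N_1^{\otimes k_1}\otimes\dots\otimes\mathcal N_m^{\otimes k_m}\bigr)
\]
for nef line bundles $\mathcal N_j$. For the varieties it covers, these rings are generated in degree one and have quadratic Gr\"obner bases with squarefree leading terms. In particular they are Koszul. This applies to every smooth projective toric variety of Picard number at most three.

Theorem \ref{thm:four} says that in Picard number at most four the map
\[
H^0(X,\mathcal N)\otimes H^0(X,\mathcal N')\longrightarrow H^0(X,\mathcal N\otimes\mathcal N')
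\]
is surjective for all nef $\mathcal N$ and $\mathcal N'$. It also says that every ample line bundle embeds $X$ as a projectively normal variety whose ideal is generated by quadrics. Surjectivity was proved by Ikeda \cite{Ikeda} for generalized Bott towers and by Robins \cite{Robins} in Picard number three. Robins also asked about smooth fans in the plane with six or seven rays, and Theorem \ref{thm:four} answers this for six rays.

The proofs in \cite{CLL} and \cite{Robins} project to polytopes of lower dimension, and rest on explicit descriptions of the polytopes involved. The triangulations in \cite{CLL} come from the chimney construction of \cite{HPPS}. Smooth complete toric varieties of Picard number four have been classified by Choi, Jang and Vall\'ee \cite{CJV}, but Section \ref{sec:four} does not use their classification.

Moving a facet inward by one unit is a familiar device. That $\mathcal L(-D_\rho)$ is nef for ample $\mathcal L$ goes back to Musta\c t\u a \cite{Mus}, and slices at lattice distance one from a facet are used in \cite{Curtis} and \cite{CL}. Describing standard monomials by a pairwise condition is modelled on the sorting orders of \cite[Chapter 14]{Stu96}. What we add is the observation that repeated peeling through the whole nef cone produces such an order, together with the analysis of where peeling stops.

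\end{document}
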